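\documentclass[12pt,letterpaper,oneside]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\def\G{{\mathcal G}}
\def\T{{\mathcal T}}
\def\diam{\operatorname{diam}}

\begin{document}

\title{Labelled triangulations, intersections, entropy and flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study simultaneous flips on triangulations of a convex $n$-gon whose diagonals carry labels. Our main results show that the flip graph has diameter of order $(\log n)^2$ and that, up to this radius, the logarithm of the size of a ball of radius $k$ is of order $n\sqrt{k}$. This closes a gap left by Bose, Lubiw, Pathak and Verdonschot, whose lower bound on the diameter was of order $\log n$.
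\end{abstract}

\maketitle

\section{Introduction}

Flips of triangulations appear in Teichm\"uller theory, in computational geometry and in the study of binary trees. A simultaneous flip switches the diagonals of any number of quadrilaterals with disjoint interiors. The resulting distance is a combinatorial counterpart of quasiconformal distortion, and it also measures the time needed to rebuild a triangulation in parallel. How large this distance can be is a basic question.

For a convex $n$-gon, Galtier, Hurtado, Noy, P\'erennes and Urrutia \cite{GHNPU} showed that the answer is of order $\log n$ (see also \cite{BCGMW}). Bose, Lubiw, Pathak and Verdonschot \cite{BLPV} considered the same question when the diagonals are labelled and a flipped diagonal passes its label to its replacement. For one flip at a time they found the exact order, $n\log n$. For simultaneous flips they proved an upper bound of order $(\log n)^2$ and a lower bound of order $\log n$, and left the gap open. To our knowledge neither bound has been improved since.

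We show that the upper bound is the correct one. More generally, let $\G(n,q)$ be the simultaneous flip graph of triangulations whose $n-3$ diagonals are coloured with $q$ colours, with fixed multiplicities that are as equal as possible (see Section \ref{sec:prelim} for definitions). Thus $q=1$ is the unlabelled case and $q=n-3$ is the labelled case. All logarithms are in base $2$.

\begin{theorem}\label{thm:mainA}
There is a constant $C$ such that for all $n\geq 5$ and $1\leq q\leq n-3$,
$$
\frac1C\,\log n\,\log (2q)\leq \diam \G(n,q)\leq C\,\log n\,\log (2q).
$$
In particular, the simultaneous flip graph of labelled triangulations of a convex $n$-gon has diameter of order $(\log n)^2$.
\end{theorem}

The new part is the lower bound. Two nearby problems would suggest a different answer. Comparator networks sort in depth $O(\log n)$ by the theorem of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}, and Rafi and Tao \cite{RT} sort a tree with labelled leaves in $O(\log n)$ simultaneous Whitehead moves. Flips are Whitehead moves on the dual tree, but unlike those of \cite{RT} they must respect a planar embedding.

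Lower bounds for labelled flip distances usually come from counting, following Sleator, Tarjan and Thurston \cite{STT}. There are at most $2^{nk}$ sequences of $k$ simultaneous flips from a given triangulation, and this only gives the bound of order $\log n$. Our next result says that these sequences have far fewer outcomes.

\begin{theorem}\label{thm:mainB}
Let $\T$ be a labelled triangulation of a convex $n$-gon, $n\geq5$, and let $V(\T,k)$ be the number of labelled triangulations within $k\geq1$ simultaneous flips of $\T$. Then, for a universal constant $C$,
$$
\frac1C\, n\min\{\sqrt k,\log n\}\leq \log V(\T,k)\leq C\, n\min\{\sqrt k,\log n\}.
$$
\end{theorem}

It follows that almost all pairs of labelled triangulations are at distance of order $(\log n)^2$. We also give an explicit pair, obtained by transposing a square array of labels (Example \ref{ex:transpose}). The same construction works on other surfaces, even when their topology grows almost linearly with $n$.

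\begin{theorem}\label{thm:mainC}
Let $0<\varepsilon\leq 1/3$ and let $n$ be sufficiently large in terms of $\varepsilon$. Let $\Sigma$ be a surface of genus $g$ with $p$ interior marked points and $h$ boundary curves, which carry $n$ marked points in total. Suppose that $2g+h+p-1\leq n^{1-\varepsilon}$. Then every labelled triangulation of $\Sigma$ has a relabelling whose simultaneous flip distance from it is between $\frac{\varepsilon^2}{6}(\log n)^2$ and $C(\log n)^2$, where $C$ is universal. This remains true if triangulations are considered up to homeomorphisms fixing each marked point.
\end{theorem}

A related idea appears in the work of Parlier and \v Sari\'c \cite{PS} on the Farey triangulation, which builds on that of Fossas and Parlier \cite{FP}. They observe that a simultaneous flip keeps lambda lengths pinched, with a constant that does not depend on how many edges are flipped, and they convert pinching into a uniform bound on intersection numbers. We use a similar, quantitative bound on intersection numbers: an edge of the initial triangulation is crossed by few edges for a long time, so it acts as a wall that few labels can pass. We group the vertices into blocks of size $B$ and choose a small set of walls. These confine most labels to pairs of blocks for about $\log B$ flips, during which a label acquires on average only a bounded amount of information about which block it is in.

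The method needs most vertices to lie on the boundary. It gives nothing for surfaces without boundary, which are the setting of Disarlo and Parlier \cite{DP} and of the combinatorial triangulations also treated in \cite{BLPV}.

\section{Flips, intersections and preliminary results}\label{sec:prelim}

Let $P$ be a convex polygon with vertices $1,\dots,n$ in cyclic order, where $n\geq 5$. We sometimes write $0$ for the vertex $n$. Two diagonals {\it cross} if they are distinct and their interiors meet. A {\it triangulation} $T$ is a maximal set of pairwise non-crossing diagonals. It has $n-3$ diagonals and $n-2$ triangles, and its {\it edges} are its diagonals together with the sides of $P$. The number of triangulations is a Catalan number and is at most $4^n$. The {\it fan} $F$ is the triangulation whose diagonals $f_v$ join the vertex $n-1$ to the vertices $v=1,\dots,n-3$. We call $v$ the {\it position} of $f_v$.

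From now on, flip means simultaneous flip. So a {\it flip} chooses a set of diagonals, no two on a common triangle, and replaces each by the other diagonal of the quadrilateral formed by its two triangles. We allow the empty set, so that flip sequences can be padded to any greater length.

A {\it labelled triangulation} is a triangulation with a bijection from the set of labels $\{1,\dots,n-3\}$ to its diagonals. Under a flip, each new diagonal inherits the label of the diagonal it replaces. Colours are inherited in the same way. To define $\G(n,q)$, fix positive integers $n_1,\dots,n_q$ with sum $n-3$, any two differing by at most one. The vertices of $\G(n,q)$ are the triangulations with $n_i$ diagonals of colour $i$ for each $i$, and its edges are given by flips.

The letters $c$ and $C$ denote positive universal constants, which may change from line to line. For a diagonal $e$, we write $i(e,T)$ for the number of diagonals of $T$ that cross $e$. The following is a quantitative form of the fact, used in \cite{FP} and \cite{PS}, that bounded flip distance implies bounded intersection.

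\begin{lemma}\label{lem:double}
If $T_0,T_1,\dots$ is a flip sequence and $e\in T_0$, then $i(e,T_t)\leq 2^t-1$ for all $t$. In particular, at most $2^t$ diagonals of $T_t$ cross or equal $e$.
\end{lemma}

\begin{proof}
Let $r=i(e,T_t)$. It is enough to show that $i(e,T_{t+1})\leq 2r+1$. If $e\in T_t$, the only new diagonal that can cross $e$ is the one that replaces it. Otherwise $e$ passes through $r+1$ triangles of $T_t$. If a new diagonal crosses $e$, then its quadrilateral contains one of these triangles. The quadrilaterals have no triangle in common, so at most $r+1$ new diagonals cross $e$.
\end{proof}

The rest of this section concerns upper bounds. We use the unlabelled result.

\begin{theorem}[See \cite{GHNPU}]\label{thm:unlabelled}
Any two triangulations of a convex $n$-gon are related by at most $C\log n$ flips.
\end{theorem}

We also use the pentagon relation. Two diagonals on a common triangle are the diagonals of a pentagon, and flipping them alternately five times restores the triangulation and exchanges their labels. Consequently, any two labels in a triangulated hexagon can be exchanged with at most $15$ flips.

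A {\it non-crossing matching} is a set of disjoint pairs of positions which contains no two pairs $\{u,v\}$ and $\{u',v'\}$ with $u<u'<v<v'$.

\begin{lemma}\label{lem:matching}
Let $M$ be a non-crossing matching. There is a sequence of at most $C\log n$ flips from $F$ to itself which exchanges the labels of $f_u$ and $f_v$ for every $\{u,v\}\in M$ and fixes all other labels.
\end{lemma}

\begin{proof}
Say that two pairs conflict if a position of one is consecutive to a position of the other. A pair conflicts with at most four others, so $M$ is a union of five matchings without conflicts. Treating these in turn, we may assume that $M$ has no conflicts.

The pairs of the form $\{u,u+1\}$ then lie in pentagons with disjoint interiors, and five flips take care of all of them. Among the positions of the remaining pairs, no two are consecutive. One flip therefore replaces each corresponding $f_u$ by the diagonal $e_u$ joining $u-1$ to $u+1$. Remove the triangles $(u-1,u,u+1)$ from $P$ to obtain a convex polygon $Q$ with the $e_u$ among its sides.

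For each remaining pair $\{u,v\}$, the convex hull of $e_u\cup e_v$ is a triangle or a quadrilateral in $Q$. These hulls have disjoint interiors because $M$ is non-crossing. Apply Theorem \ref{thm:unlabelled} inside $Q$ to reach a triangulation in which every hull is a union of triangles. A hull together with its two removed triangles is a pentagon or a hexagon having $e_u$ and $e_v$ as diagonals. We exchange their labels, in all these polygons at once, with at most $15$ flips. Finally we undo the flips in $Q$ and the flip that created the $e_u$.
\end{proof}

The next proposition is the quicksort argument of \cite{BLPV}, stopped once the colours are separated.

\begin{proposition}\label{prop:upper}
We have $\diam\G(n,q)\leq C\log n\log(2q)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:unlabelled} it is enough to sort the colours on $F$ into increasing order. Suppose that the positions are divided into intervals, each of which holds exactly the colours it should hold at the end. Initially there is one interval.

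In an interval with more than one colour, divide its colours into a lower and an upper half, and let $\ell$ be the number of its diagonals with a lower colour. There are as many upper colours in its first $\ell$ positions as there are lower colours in its other positions. Match these two sets of positions by nested pairs. The union over all intervals is a non-crossing matching, and after applying Lemma \ref{lem:matching} we can split each of these intervals in two. After $\lceil\log q\rceil$ rounds every interval has a single colour.
\end{proof}

\section{Blocks and walls}\label{sec:walls}

Suppose that the vertices of $P$ are divided into $m$ sets of consecutive vertices, called {\it blocks}. The goal of this section is to show that during a short flip sequence most labels can only move between blocks that were already joined by an edge at the start.

\begin{definition}
Let $T$ be a triangulation. Two blocks are {\it $T$-neighbours} if they are equal or joined by an edge of $T$. A triangle of $T$ is {\it branching} if its vertices lie in three different blocks. A {\it wall} is a diagonal of $T$ which is a side of a branching triangle. The polygons obtained by cutting $P$ along the walls are the {\it pieces}.
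\end{definition}

In the dual tree, this is the familiar operation of cutting at the branch points of the subtree spanned by a set of leaves.

\begin{lemma}\label{lem:walls}
There are at most $5m$ ordered pairs of $T$-neighbours and at most $3m$ walls. Every piece is either a branching triangle or has all its vertices in $I\cup J$ for some $T$-neighbours $I$ and $J$.
\end{lemma}

\begin{proof}
Choose a vertex in each block, and join two chosen vertices if their blocks are $T$-neighbours. If two of these segments crossed, the four blocks would be distinct and interlaced, and two edges of $T$ would cross. So we have non-crossing segments on $m$ points in convex position, and there are at most $2m$ of them. This gives at most $m+2\cdot 2m$ ordered pairs.

Call an edge mixed if its endpoints lie in different blocks. A triangle has $0$, $2$ or $3$ mixed sides, and it has $3$ exactly when it is branching. At most $m$ sides of $P$ are mixed. In the dual tree of $T$, with a leaf added for each side of $P$, the mixed edges thus form a forest with at most $m$ leaves. Such a forest has at most $m$ trivalent vertices. So there are at most $m$ branching triangles and at most $3m$ walls.

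A branching triangle is a piece by itself. Let $Q$ be any other piece, and suppose that it meets at least three blocks. Going around $Q$, give type $1$ to its vertices in the first of these blocks, type $2$ to those in the second, and type $3$ to the rest. We argue as in Sperner's lemma. Exactly one side of $Q$ joins types $1$ and $2$, so some triangle in $Q$ has an odd number of sides joining types $1$ and $2$. This triangle has vertices of all three types, so it is branching, a contradiction. Hence $Q$ meets at most two blocks. If it meets two, a side of $Q$ joins them.
\end{proof}

\begin{proposition}\label{prop:confine}
Let $T_0,\dots,T_j$ be a flip sequence of labelled triangulations. All but at most $6m2^j$ labels have the following property: the endpoints of all the diagonals occupied by the label lie in $I\cup J$, for one pair of $T_0$-neighbours $I$ and $J$.
\end{proposition}

\begin{proof}
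Draw the walls of $T_0$ in $P$ and keep them fixed. Call a label exceptional if at some time its diagonal crosses or equals one of them. By Lemmas \ref{lem:double} and \ref{lem:walls}, the number of exceptional labels is at most
$$
3m\sum_{t=0}^j2^t\leq 6m2^j.
$$
At each time, any other label lies on a diagonal of one of the pieces. Its diagonals at consecutive times are equal or cross each other, so this piece never changes. The piece is not a triangle, since it has a diagonal, and Lemma \ref{lem:walls} concludes the proof.
\end{proof}

\section{Addresses and the growth of balls}\label{sec:growth}

We now count what a flip sequence can do when the location of a label is recorded only up to a block.

\subsection{Addresses under flips}
In every triangulation we choose, once and for all, an endpoint of each diagonal, called its {\it anchor}, so that each vertex is the anchor of at most two diagonals. To see that this is possible, repeatedly delete a vertex of degree two and assign to it its two remaining edges, and assign the last edge to either endpoint. For the fan we simply take $v$ as the anchor of $f_v$.

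For a positive integer $B$, the {\it $B$-blocks} are $\{1,\dots,B\}$, $\{B+1,\dots,2B\}$ and so on, the last one being possibly shorter. Given a labelled triangulation, the {\it address} $a(x)$ of a label $x$ is the $B$-block containing the anchor of its diagonal. The {\it state} of the labelled triangulation is the pair $(T,a)$, where $T$ is the underlying unlabelled triangulation.

\begin{proposition}\label{prop:states}
Let $j\geq1$ be an integer, let $B=2^{j+5}$, and let $(T,a)$ be a state. Consider all sequences of $j$ flips that start at a labelled triangulation with state $(T,a)$. Together they end in at most $2^{18n}$ different states.
\end{proposition}

The point is that the bound does not depend on $j$. The labels which escape Proposition \ref{prop:confine} will be dealt with by using larger and larger blocks.

\begin{proof}
There are at most $4^n$ possible final triangulations, so it is enough to show that there are at most $2^{16n}$ possible final address maps $a'$. This is clear if $B\geq n$, so assume $B<n$.

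Put $B_r=2^rB$ and let $R$ be the least integer with $B_R\geq n$. For $0\leq r\leq R$, the number $m_r=\lceil n/B_r\rceil$ of $B_r$-blocks satisfies $m_rB_r\leq2n$. Let $A_r$ be the set of pairs $(x,J)$, where $x$ is a label and $J$ is a $B$-block, such that the $B_r$-blocks containing $a(x)$ and $J$ are $T$-neighbours. This set depends only on the state $(T,a)$. A $B_r$-block contains the addresses of at most $2B_r$ labels, and it contains at most $2^r$ of the $B$-blocks. By Lemma \ref{lem:walls},
\begin{equation}\label{eq:Ar}
|A_r|\leq 5m_r\cdot 2B_r\cdot 2^r\leq 20\cdot 2^r n .
\end{equation}

Now take one of the flip sequences, and let $\Gamma=\{(x,a'(x))\}$ be the graph of its final address map. We have $\Gamma\subset A_R$ because there is only one $B_R$-block. For $r<R$, Proposition \ref{prop:confine} applied to the $B_r$-blocks gives
$$
|\Gamma\setminus A_r|\leq 6m_r2^j\leq \frac{12\cdot 2^jn}{2^rB}\leq 2^{-r-1}n .
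$$
Let $\Gamma_r$ consist of the elements of $\Gamma$ which lie in $A_r$ and in none of $A_0,\dots,A_{r-1}$. Then $\Gamma=\Gamma_0\cup\dots\cup\Gamma_R$, and for every $r$,
\begin{equation}\label{eq:Gr}
\Gamma_r\subset A_r,\qquad |\Gamma_r|\leq 2^{-r}n .
\end{equation}

For real numbers $0<s\leq A$, a set with at most $A$ elements has at most $(A/s)^s(1+s/A)^A\leq(eA/s)^s$ subsets with at most $s$ elements. By (\ref{eq:Ar}) and (\ref{eq:Gr}), the number of possibilities for $\Gamma$ is therefore at most
$$
\prod_{r\geq0}\big(20e\cdot4^r\big)^{2^{-r}n}=(20e)^{2n}4^{2n}=(80e)^{2n}\leq 2^{16n}.\qedhere
$$
\end{proof}

Cutting a flip sequence into stretches of length $j$, we obtain the following by induction.

\begin{corollary}\label{cor:states}
Let $j\geq1$ and $B=2^{j+5}$. The labelled triangulations within $k$ flips of a given one have at most $2^{18n\lceil k/j\rceil}$ different states.
\end{corollary}

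\subsection{Balls and diameters}
To recover a labelled triangulation from its state we must locate each label inside its block. This has to be done only once, at the end of the sequence, and balancing its cost against Corollary \ref{cor:states} produces the square root.

\begin{proof}[Proof of Theorem \ref{thm:mainB}]
Take $j=\lceil\sqrt k\,\rceil$ and $B=2^{j+5}$. Given the state, each label lies on one of at most $2B$ diagonals. Since $\lceil k/j\rceil\leq j\leq 2\sqrt k$, Corollary \ref{cor:states} gives
\begin{equation}\label{eq:ball}
\log V(\T,k)\leq 18nj+n(j+6)\leq 44\,n\sqrt k .
\end{equation}
We also have $V(\T,k)\leq 4^n n!$, and the upper bound follows.

For the lower bound, let $s$ be an integer with $3\leq s\leq n-2$. The tree dual to the diagonals of $\T$ has $n-2$ vertices. Root it at a leaf, so that every vertex has at most two children. As long as at least $s$ vertices remain, choose a lowest vertex with at least $s$ remaining descendants, itself included, and remove these descendants. Each removed subtree has between $s$ and $2s-1$ vertices. Fewer than $s$ vertices are left at the end, so at least half of the vertices are removed.

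A removed subtree with $t$ vertices corresponds to a $(t+2)$-gon with $t-1$ diagonals, and these polygons have disjoint interiors. By Proposition \ref{prop:upper}, we can permute the labels inside all of them arbitrarily and at the same time with at most $C_1(\log s)^2$ flips, for a universal $C_1\geq4$. As $\log((t-1)!)\geq ct\log s$, we get
$$
\log V(\T,k)\geq cn\log s\qquad\text{whenever } k\geq C_1(\log s)^2 .
$$
Let $u=\min\{\sqrt k,\log n\}$ and $s=\lfloor 2^{u/\sqrt{C_1}}\rfloor$, so that $s\leq\sqrt n\leq n-2$. If $s\geq3$ we obtain $\log V(\T,k)\geq cnu$. If $s<3$ then $u$ is bounded. In that case, a proper $3$-colouring of the edges of the dual tree gives at least $(n-3)/3$ diagonals, no two on a common triangle. Any subset of them can be flipped, so $\log V(\T,1)\geq (n-3)/3$, which is enough.
\end{proof}

By (\ref{eq:ball}), a ball of radius $10^{-4}(\log n)^2$ has at most $n^{0.44n}$ elements, whereas every triangulation has $(n-3)!$ labellings. This already answers the question of \cite{BLPV}:

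\begin{corollary}
Let $\T$ be a labelled triangulation and $T'$ a triangulation. The proportion of labellings of $T'$ within $10^{-4}(\log n)^2$ flips of $\T$ tends to $0$ as $n\to\infty$, uniformly in $\T$ and $T'$.
\end{corollary}

We now treat an arbitrary number of colours.

\begin{proof}[Proof of Theorem \ref{thm:mainA}]
The upper bound is Proposition \ref{prop:upper}. Put $N=n-3$ and $D=\diam\G(n,q)$. The diagonal joining $n-2$ to $n$ crosses all $N$ diagonals of $F$, so $D\geq\log(n-2)$ by Lemma \ref{lem:double}. This proves the lower bound for bounded $q$, and we may assume that $q$, and hence $N$, exceeds any fixed constant. Let
$$
j=\lfloor\tfrac12\log N\rfloor-5\geq\tfrac14\log n,\qquad B=2^{j+5}\leq\sqrt N .
$$

We have $N/(2q)\leq n_i\leq 2N/q$ for all $i$. So the number of colourings $\chi$ of the positions with the prescribed multiplicities is
$$
\frac{N!}{n_1!\cdots n_q!}\geq\frac{(N/e)^N}{(2N/q)^N}=\Big(\frac q{2e}\Big)^N .
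$$
Let $\chi_0$ be the increasing colouring. On a $B$-block it takes at most $2+2qB/N\leq4\sqrt q$ values, since $q\leq N$.

For each $\chi$, choose a sequence of $D$ flips from $(F,\chi)$ to $(F,\chi_0)$, and apply it to the fan in which $f_x$ has label $x$. If the label $x$ ends in position $\pi(x)$, then $\chi(x)=\chi_0(\pi(x))$. The final state tells us the $B$-block of each $\pi(x)$, so it is compatible with at most $(4\sqrt q)^N$ colourings $\chi$. By Corollary \ref{cor:states},
$$
\Big(\frac q{2e}\Big)^N\leq (4\sqrt q)^N\,2^{18n\lceil D/j\rceil}.
$$
As $n\leq2N$, this gives $\lceil D/j\rceil\geq\frac1{36}\log\big(\sqrt q/(8e)\big)$. For large $q$ it follows that $D\geq c\log n\log(2q)$.
\end{proof}

\section{Explicit pairs and other surfaces}\label{sec:explicit}

Counting does not identify a pair of triangulations that are far apart. For this we follow a single random label and measure the entropy of its address. The use of entropy to show that transposition is slow goes back to Floyd's work on two-level storage \cite{Floyd} (see also \cite{AV}, where permutations are counted block by block).

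We write $H(Z)$ for Shannon entropy and $H(Z'\mid Z)=H(Z,Z')-H(Z)$. The chain rule gives
\begin{equation}\label{eq:chain}
H(Z_s\mid Z_0)\leq\sum_{i=0}^{s-1}H(Z_{i+1}\mid Z_i).
\end{equation}
We need two standard estimates. Let $Z$ be a function of a label chosen uniformly among $N$ labels, and let $E$ be a set of $o(N/\log N)$ labels, as $N\to\infty$.
\begin{itemize}
\item[(a)] If $Z$ takes at most $A$ values outside $E$, then $H(Z)\leq\log A+o(1)$.
\item[(b)] If $Z$ takes each value at most $M$ times outside $E$, then $H(Z)\geq\log (N/M)-o(1)$.
\end{itemize}
Indeed, conditioning on whether the label lies in $E$ changes the entropy by $o(1)$, and the event $E$ contributes at most $(|E|/N)\log N=o(1)$. So $H(Z)$ is within $o(1)$ of the entropy of $Z$ on the complement of $E$, where both bounds are immediate.

\begin{example}\label{ex:transpose}
Let $n=b^2+3$ and arrange the labels in a $b\times b$ array. Let $\T$ be the fan with the labels placed on $f_1,\dots,f_{b^2}$ row by row, and let $\T'$ be the fan with the labels placed column by column.
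\end{example}

\begin{proposition}\label{prop:transpose}
For large $b$, the flip distance between $\T$ and $\T'$ is at least $\frac1{14}(\log n)^2$.
\end{proposition}

\begin{proof}
Take $B=b$, so that there are $m=b+1$ blocks, and let $j=\lfloor\log b-2\log\log b\rfloor$. Given a sequence of $k$ flips from $\T$ to $\T'$, pad it to length $sj$, where $s=\lfloor k/j\rfloor+1$. Let $Z_i$ be the address at time $ij$ of a uniformly chosen label.

An address is shared by at most $2b$ labels, so $H(Z_i)\geq\log(b/2)$. By Lemma \ref{lem:walls} and Proposition \ref{prop:confine}, the pair $(Z_i,Z_{i+1})$ takes at most $5m$ values outside a set of at most $6m2^j=O(b^2/(\log b)^2)$ labels. By (a), $H(Z_i,Z_{i+1})\leq\log(5b)+o(1)$. Hence
$$
H(Z_{i+1}\mid Z_i)\leq\log10+o(1),
$$
uniformly in $i$. Now $Z_0$ is the row of the label and $Z_s$ is its column, so $H(Z_s\mid Z_0)=\log b$. By (\ref{eq:chain}),
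$$
k\geq(s-1)j\geq(1-o(1))\frac{(\log b)^2}{\log10}=(1-o(1))\frac{(\log n)^2}{4\log 10},
$$
and $4\log10<14$.
\end{proof}

We pass to the surfaces of Theorem \ref{thm:mainC}. Here $\Sigma$ is compact, connected and orientable, and every boundary curve has at least one marked point. We fix a hyperbolic metric with geodesic boundary in which the marked points are ideal, and we realize all arcs as geodesics. Triangulations are ideal triangulations, and their interior arcs are labelled. A flip switches the diagonals of quadrilaterals, each made of two distinct triangles, with no triangle used twice. Lemma \ref{lem:double} holds on $\Sigma$, with crossings counted with multiplicity, by the same proof applied to a lift of $e$ to the universal cover.

\begin{proof}[Proof of Theorem \ref{thm:mainC}]
Let $\kappa=2g+h+p-1$ and $B=\lfloor n^\varepsilon\rfloor$, so that $\kappa\leq n/B$. Divide the marked points of each boundary curve into as few blocks of at most $B$ consecutive points as possible, and make each interior marked point a block. The number of blocks is $m\leq n/B+\kappa+1\leq 3n/B$.

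\vskip .2 cm
{\bf Addresses.} The dual graph of a triangulation $T$ has rank $\kappa$. Cutting along the $\kappa$ arcs dual to the edges outside a spanning tree gives a triangulated ideal polygon $P_T$ with $n+2\kappa$ vertices. In particular there are $N=n+3\kappa-3=(1+o(1))n$ labels. Choose anchors in $P_T$ as before and project them to $\Sigma$, and anchor each cut arc at either endpoint. The address of a label is again the block containing its anchor.

Select one vertex of $P_T$ above each marked point, and call an arc {\it regular} if it is a diagonal of $P_T$ anchored at a selected vertex. At most $2\kappa$ vertices are not selected, so at most $5\kappa$ arcs are not regular. Each block contains the anchors of at most $2B$ regular arcs.

\vskip .2 cm
{\bf Walls.} Break the cycle of vertices of $P_T$ at the $2\kappa$ sides coming from cut arcs, and at each boundary side leading from the last point of a block to the first point of the next. This gives at most $m+2\kappa\leq5n/B$ intervals, each of which projects into a block. Apply Lemma \ref{lem:walls} to $P_T$ and these intervals, and count the cut arcs as walls too. There are at most $16n/B$ walls in all.

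During $j$ flips starting from $T$, at most $32\cdot2^jn/B$ labels ever cross or lie on a wall. As in Proposition \ref{prop:confine}, every other label stays on diagonals of a single piece, whose vertices lie in two neighbouring intervals. For these labels, the pair formed by the initial and the final address takes at most $25n/B$ values.

\vskip .2 cm
{\bf The relabelling.} List the regular arcs of the given labelled triangulation $\T$ block by block, according to their anchors. Cut the list into groups of $B^2$ arcs, leaving aside fewer than $B^2\leq n^{2/3}$. Write each group row by row in a $B\times B$ array, and transpose the labels in each array. Call the result $\T'$. Only diagonals of one polygon with $n+2\kappa$ vertices have been relabelled, so $\T'$ is within $C(\log n)^2$ flips of $\T$ by Proposition \ref{prop:upper}.

\vskip .2 cm
{\bf The lower bound.} Consider $k$ flips from $\T$ to the image of $\T'$ under a homeomorphism fixing each marked point. Let $j=\lfloor\log B-2\log\log n\rfloor$, pad the sequence to length $sj$ with $s=\lfloor k/j\rfloor+1$, and let $Z_i$ be the address of a uniformly chosen label at time $ij$. At time $0$ we use the cuts and anchors that defined $\T'$, at time $sj$ we use their images under the homeomorphism, and at the other times we choose them freely.

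By the first two steps, together with (b) and (a),
$$
H(Z_i)\geq\log\frac n{2B}-o(1),\qquad H(Z_i,Z_{i+1})\leq\log\frac{25n}B+o(1),
$$
and so $H(Z_{i+1}\mid Z_i)\leq\log50+o(1)$, uniformly in $i$.

The regular arcs anchored in one block meet at most three rows, and a label in an array is determined by its initial and final rows. So among the labels in the arrays, at most $9$ share a value of $(Z_0,Z_s)$. There are at most $5\kappa+B^2=o(n/\log n)$ other labels. By (b) and the bound $H(Z_0)\leq\log m$,
$$
H(Z_s\mid Z_0)\geq\log\frac n9-\log\frac{3n}B-o(1)=\log\frac B{27}-o(1).
$$
Now (\ref{eq:chain}) gives
$$
k\geq(s-1)j\geq(1-o(1))\frac{\varepsilon^2(\log n)^2}{\log50},
$$
and $\log 50<6$.
\end{proof}

Entropy gives a lower bound on the distance between a given pair of labelled triangulations, but we do not have a matching upper bound for every pair. We end with the following problem.

\vskip .2 cm
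\noindent{\it Open problem}: Express the flip distance between two given labelled triangulations of a convex polygon, up to a bounded factor, in terms of intersection numbers and entropies of addresses.

\end{document}
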